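\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Contreras, Lamy and Rodiac proved that minimizers of Ginzburg-Landau type functionals with a general nondegenerate potential converge to a harmonic map locally uniformly, up to the boundary, away from its singular set. We give a short proof of their theorem under the same assumptions and in every dimension $n\geq 3$. It uses no Bochner inequality, no boundary gradient estimate independent of the perturbation parameter, and no Luckhaus type construction. Instead, an explicit convex function of the solution is subharmonic wherever the solution stays near a point of the vacuum manifold, and the mean value inequality carries a bound on the oscillation from one scale to the next.
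\end{abstract}

\title[A short proof of uniform convergence]{A short proof of the uniform convergence of minimizers of singular perturbation functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{s:intro}

Let $\Omega\subset\R^n$, $n\geq 3$, be a smooth bounded domain. This note concerns the limit $\e\to0$ of minimizers $u_\e\in H^1(\Omega;\R^k)$ of
\begin{equation}\label{E}
E_\e(u)=\int_\Omega e_\e(u),\qquad e_\e(u)=\frac12\abs{\nabla u}^2+\frac1{\e^2}f(u),
\end{equation}
under the Dirichlet condition
\begin{equation}\label{ub}
u=u_b\ \text{ on }\partial\Omega,\qquad u_b\in C^2(\partial\Omega;\N).
\end{equation}
The potential $f\colon\R^k\to[0,\infty)$ is smooth, and $\N=\{f=0\}$ is a smooth compact submanifold of $\R^k$. The hypotheses are those of \cite{CLR}:
\begin{itemize}
\item[(f1)] For some $R>0$, one has $\nabla f(z)\cdot z\geq0$ whenever $\abs z\geq R$.
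\item[(f2)] Minimizers are distributional solutions of
\begin{equation}\label{pde}
\Delta u=\e^{-2}\nabla f(u)\quad\text{in }\Omega.
\end{equation}
\item[(f3)] At each $q\in\N$, the Hessian $\nabla^2f(q)$ is positive definite on the normal space $(T_q\N)^\perp$.
\end{itemize}
Throughout, $\e\in(0,1)$, and $C,c$ denote positive constants depending only on $\Omega$, $f$ and $u_b$. We fix an extension $g\in C^2_c(\R^n;\R^k)$ of $u_b$.

\begin{rem}\label{rem:basic}
We record three standard bounds. First, a minimizer $u$ satisfies
\begin{equation}\label{Linfty}
\abs u\leq M:=\max(R,\max\abs{u_b}).
\end{equation}
Indeed, replace $u$ by $Mu/\abs u$ on $\{\abs u>M\}$. This does not increase $f(u)$, by (f1), and it shrinks $\abs{\nabla u}$ by at least the factor $M/\abs u<1$. So $\nabla u=0$ a.e.\ on that set, and $(\abs u-M)_+\in H^1_0(\Omega)$ vanishes.

Second, $\abs{\Delta(u-g)}\leq C\e^{-2}$. By linear elliptic theory, $u$ is smooth in $\Omega$ and lies in $W^{2,s}(\Omega)$ for all $s<\infty$, hence in $C^1(\overline\Omega)$. The inequality $\norm{\nabla v}_\infty^2\leq C\norm{\Delta v}_\infty\norm v_\infty$, valid for functions $v$ vanishing on $\partial\Omega$ \cite[Lemma~A.2]{BBH93}, applied to $v=u-g$ gives $\Lambda=\Lambda(\Omega,f,u_b)$ such that
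\begin{equation}\label{lip}
\abs{u(x)-u(y)}\leq\Lambda\abs{x-y}/\e\qquad\text{for }x,y\in\overline\Omega.
\end{equation}

Third, Taylor's formula and (f3) near $\N$, and the positivity of $f$ elsewhere, give
\begin{equation}\label{coercive}
\dist^2(z,\N)\leq Cf(z)\qquad\text{for }\abs z\leq M.
\end{equation}
\end{rem}

A strong $H^1$ limit $u_\star\in H^1(\Omega;\N)$ of minimizers is a minimizing harmonic map with boundary values $u_b$. Let $\sing(u_\star)$ be its singular set, a compact set of dimension at most $n-3$ \cite{SU82,SU83}. All we use about it is that $u_\star$ is continuous outside this set, with
\begin{equation}\label{regular}
\lim_{r\to0}\,r^{2-n}\int_{\Omega\cap B_r(x_0)}\abs{\nabla u_\star}^2=0\qquad\text{for }x_0\in\overline\Omega\setminus\sing(u_\star)
\end{equation}
(see also Remark~\ref{rem:sing}). Our purpose is to give a new proof of the main theorem of \cite{CLR}.

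\begin{thm}[Contreras, Lamy and Rodiac]\label{thm:main}
Assume \emph{(f1)--(f3)}. Let $u_\e$ minimize \eqref{E} under \eqref{ub}, and suppose that $u_\e\to u_\star\in H^1(\Omega;\N)$ strongly in $H^1$ along a sequence $\e\to0$. Then, along that sequence,
\begin{equation*}
u_\e\longrightarrow u_\star\quad\text{locally uniformly in }\overline\Omega\setminus\sing(u_\star).
\end{equation*}
\end{thm}

The motivating example is the Landau-de Gennes energy of nematic liquid crystals in dimension three. In that case interior convergence is due to Majumdar and Zarnescu \cite{MZ}, and convergence up to the boundary to Nguyen and Zarnescu \cite{NZ}.

We know of two routes to Theorem~\ref{thm:main}. The first, taken in \cite{MZ,NZ,CLR}, goes back to \cite{Schoen,ChenLin}. It combines a monotonicity formula, a Bochner inequality for $e_\e(u)$, a separate estimate of $\nabla u$ on $\partial\Omega$, and a rescaling around a point of almost maximal energy density. Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ} have recently carried out this scheme for radial, possibly degenerate, potentials. The second route, due to Contreras and Lamy \cite{CL}, is variational. It obtains energy decay at scales above $\e$ from a Luckhaus type modification of boundary values and a compactness argument, joins it to elliptic estimates at scales below $\e$, and then adapts these steps to the boundary.

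Both routes give more than Theorem~\ref{thm:main} states: Lipschitz bounds in the first case, and H\"older bounds, even for anisotropic energies, in the second. We do not recover those bounds. Uniform convergence only requires control of the oscillation, and this can be obtained from two elementary facts:
\begin{itemize}
\item a monotonicity formula, which holds up to the boundary in all dimensions after one integration by parts;
\item the subharmonicity of
\begin{equation*}
\abs{\pi(u)-p}^2+\abs{u-\pi(u)}^2
\end{equation*}
wherever $u$ is close to $p\in\N$, with $\pi$ the nearest point projection onto $\N$.
\end{itemize}
If $u$ oscillates by at most $\delta$ on balls of radius $\rho/2$, the second fact turns $L^2$ closeness to $p$ into pointwise closeness. When the energy is small, this yields the \emph{same} bound $\delta$ on balls of radius $\rho$. One can therefore climb from the scale $\delta\e/\Lambda$, where \eqref{lip} applies, to a scale independent of $\e$.

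Several of the ideas have earlier sources. Composing with a convex function to get a subharmonic one is a classical way to prove continuity estimates for harmonic maps with small range \cite{HKW,GH}. The splitting of $u$ into $\pi(u)$ and $u-\pi(u)$ is used in \cite{ChenLin,CLR}, and the separation of scales at $\e$ in \cite{CL}. Boundary monotonicity formulas appear in \cite{ChenLin,LR,MZ,CLR,BPW}; our derivation localizes the familiar Pohozaev argument for strictly star-shaped domains \cite{BBH94}. What we have not found in the literature is the use of the above function for \eqref{pde}, together with the upward induction on scales.

Section~\ref{s:monot} contains the monotonicity formula and Section~\ref{s:estim} the oscillation estimate. Theorem~\ref{thm:main} is deduced in Section~\ref{s:proofmain}.

\section{Monotonicity formula}\label{s:monot}

In this section and the next, $u=u_\e$ is a minimizer and
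\begin{equation*}
\Theta(x,\rho):=\rho^{2-n}\int_{\Omega\cap B_\rho(x)}e_\e(u).
\end{equation*}
We extend the outer unit normal $\nu$ of $\partial\Omega$ to a field in $C^1_c(\R^n;\R^n)$. As $\Omega$ is smooth and bounded, there is $r_0\in(0,1/5]$ such that
\begin{equation}\label{extball}
B_{r_0}\big(y+r_0\nu(y)\big)\cap\overline\Omega=\emptyset\qquad\text{for }y\in\partial\Omega,
\end{equation}
and for $x\in\overline\Omega$ and $\rho\leq1$ we have
\begin{equation}\label{measures}
\abs{\Omega\cap B_\rho(x)}\geq c\rho^n,\qquad\mathcal H^{n-1}(\partial\Omega\cap B_\rho(x))\leq C\rho^{n-1}.
\end{equation}

\begin{prop}\label{prop:monot}
For all $x\in\overline\Omega$ and $0<\rho\leq r\leq1$,
\begin{equation*}
\Theta(x,\rho)\leq C\big(\Theta(x,r)+r\big).
\end{equation*}
\end{prop}

\begin{proof}
Take $x=0$, and write $e=e_\e(u)$ and $I(\rho)=\int_{\Omega\cap B_\rho}e$. The tensor $T_{ij}=e\,\delta_{ij}-\partial_iu\cdot\partial_ju$ is divergence free by \eqref{pde}. It also satisfies
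\begin{equation}\label{T}
\abs T\leq Ce,\qquad\tr T\geq(n-2)e,\qquad T\omega\cdot\omega\leq e\ \text{ if }\abs\omega=1.
\end{equation}
Since $0\in\overline\Omega$, \eqref{extball} gives $y\cdot\nu(y)\geq-\abs y^2/(2r_0)$ on $\partial\Omega$. Hence, with $K=1+1/(2r_0)$, the vector field
\begin{equation*}
X(y):=y+K\rho^2\nu(y)
\end{equation*}
satisfies $a:=X\cdot\nu\geq\rho^2$ on $\partial\Omega\cap B_\rho$. On that set $f(u)=0$. Splitting $X=a\nu+X_\tau$ into normal and tangential parts and using Young's inequality, we find there
\begin{align*}
TX\cdot\nu&=\frac a2\abs{\nabla_{\partial\Omega}u_b}^2-\frac a2\abs{\partial_\nu u}^2-\partial_{X_\tau}u_b\cdot\partial_\nu u\\
&\leq\frac{a^2+\abs{X_\tau}^2}{2a}\abs{\nabla_{\partial\Omega}u_b}^2\leq C,
\end{align*}
because $a^2+\abs{X_\tau}^2=\abs X^2\leq C\rho^2$.

For a.e.\ $\rho$ the sphere $\partial B_\rho$ is transverse to $\partial\Omega$, by Sard's theorem, and we may apply the divergence theorem to $TX$ in $\Omega\cap B_\rho$. With \eqref{T} and \eqref{measures} this gives
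\begin{align*}
(n-2-C\rho)I(\rho)&\leq\int_{\Omega\cap B_\rho}T:\nabla X\\
&=\int_{\Omega\cap\partial B_\rho}TX\cdot\frac y\rho+\int_{\partial\Omega\cap B_\rho}TX\cdot\nu\\
&\leq\rho(1+C\rho)I'(\rho)+C\rho^{n-1}.
\end{align*}
Dividing by $1+C\rho$ and enlarging $C$, we get $\rho I'\geq(n-2-C\rho)I-C\rho^{n-1}$. For the locally Lipschitz function $\Theta=\rho^{2-n}I$ this reads $\Theta'\geq-C(1+\Theta)$. Thus $\exp(C\rho)(1+\Theta)$ is nondecreasing on $(0,1]$, and
\begin{equation*}
\Theta(0,\rho)\leq\exp(Cr)\,\Theta(0,r)+\exp(Cr)-1.\qedhere
\end{equation*}
\end{proof}

\section{Small energy estimate}\label{s:estim}

We now bound the oscillation of $u$ by its energy, uniformly in $\e$.

\begin{prop}\label{prop:osc}
For all $x_0\in\overline\Omega$ and $r\in(0,r_0]$,
\begin{equation*}
\sup_{\overline\Omega\cap B_r(x_0)}\abs{u-u(x_0)}\leq C\big(\Theta(x_0,5r)+r\big)^{1/4}.
\end{equation*}
\end{prop}

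The proof rests on a mean value inequality. For $p\in\N$, $y\in\overline\Omega$ and $s>0$, put
\begin{equation*}
D_p(y,s):=s^{-n}\int_{\Omega\cap B_s(y)}\abs{u-p}^2+\sup_{\partial\Omega\cap B_s(y)}\abs{u_b-p}^2,
\end{equation*}
where a supremum over the empty set is $0$.

\begin{lem}\label{lem:mean}
There is $\delta_0\in(0,1)$, depending only on $f$, such that if $\abs{u-p}<\delta_0$ in $\overline\Omega\cap B_s(y)$, then
\begin{equation*}
\abs{u(y)-p}^2\leq C\,D_p(y,s).
\end{equation*}
\end{lem}

\begin{proof}
The projection $\pi$ is smooth in a tubular neighborhood of $\N$, where we define
\begin{equation*}
\phi(z):=\abs{\pi(z)-p}^2+\abs{z-\pi(z)}^2.
\end{equation*}
At $z=p$ the maps $\pi(z)-p$ and $z-\pi(z)$ vanish, and their differentials are the orthogonal projections onto $T_p\N$ and $(T_p\N)^\perp$. So $\phi(p)=0$, $\nabla\phi(p)=0$ and $\nabla^2\phi(p)=2\,\mathrm{Id}$. Since $\N$ is compact, we can choose $\delta_0$ independent of $p$ so that $\mathrm{Id}\leq\nabla^2\phi\leq4\,\mathrm{Id}$ in $B_{\delta_0}(p)$. In this ball $\phi$ is convex, and
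\begin{equation}\label{phi}
\tfrac12\abs{z-p}^2\leq\phi(z)\leq2\abs{z-p}^2,\qquad\abs{\nabla\phi(z)}\leq4\delta_0.
\end{equation}

We claim that, after decreasing $\delta_0$,
\begin{equation}\label{sign}
\nabla\phi\cdot\nabla f\geq0\quad\text{in }B_{\delta_0}(p).
\end{equation}
Write $z=q+w$ with $q=\pi(z)$ and $w\perp T_q\N$, and let $H=\nabla^2f(q)$. As $\nabla f$ vanishes on $\N$, we have $\nabla f(z)=Hw+O(\abs w^2)$, and the symmetric matrix $H$ annihilates $T_q\N$. In particular $Hw\perp T_q\N$. For any $\xi\perp T_q\N$ and small $t$ we have $\pi(z+t\xi)=q$, so that $\phi(z+t\xi)=\abs{q-p}^2+\abs{w+t\xi}^2$ and $\nabla\phi(z)\cdot\xi=2w\cdot\xi$. Taking $\xi=Hw$, and using \eqref{phi} and (f3), we obtain
\begin{equation*}
\nabla\phi(z)\cdot\nabla f(z)\geq2Hw\cdot w-C\delta_0\abs w^2\geq(c-C\delta_0)\abs w^2,
\end{equation*}
with constants depending only on $f$. This proves \eqref{sign}.

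By convexity, \eqref{pde} and \eqref{sign}, in $\Omega\cap B_s(y)$ we have
\begin{equation*}
\Delta[\phi(u)]=\sum_i\nabla^2\phi(u)\partial_iu\cdot\partial_iu+\e^{-2}\nabla\phi(u)\cdot\nabla f(u)\geq0.
\end{equation*}
Let $m=2\sup_{\partial\Omega\cap B_s(y)}\abs{u_b-p}^2$, and let $h=(\phi(u)-m)_+$, extended by zero outside $\overline\Omega$. By \eqref{phi}, $h$ vanishes on $\partial\Omega\cap B_s(y)$. So $h$ is continuous and nonnegative in $B_s(y)$, and subharmonic where it is positive. It is therefore subharmonic in $B_s(y)$, and
\begin{equation*}
\tfrac12\abs{u(y)-p}^2\leq m+h(y)\leq m+\frac1{\abs{B_s}}\int_{B_s(y)}h\leq C\,D_p(y,s).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
\textbf{Step 1.} \textit{The induction.}

Set
\begin{equation*}
\eta:=\Theta(x_0,5r)+r,\qquad\delta:=A\eta^{1/4},
\end{equation*}
where $A=A(\Omega,f,u_b)\geq1$ will be fixed in Step~3. The constants $C$ below do not depend on $A$. If $3\delta\geq\delta_0$, the estimate follows from \eqref{Linfty}, so we assume $3\delta<\delta_0$. For $x\in\overline\Omega$ with $\abs{x-x_0}\leq2r$ we have $B_{3r}(x)\subset B_{5r}(x_0)$, and Proposition~\ref{prop:monot} gives
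\begin{equation}\label{allscales}
\Theta(x,s)\leq C\eta\qquad\text{for all }s\leq3r.
\end{equation}

For $0<\rho\leq r$, consider the statement
\begin{equation}\tag{$P_\rho$}
\begin{gathered}
\abs{u-u(x)}\leq\delta\quad\text{in }\overline\Omega\cap B_\rho(x),\\
\text{for every }x\in\overline\Omega\text{ with }\abs{x-x_0}\leq2r-2\rho.
\end{gathered}
\end{equation}
It suffices to prove $(P_r)$. By \eqref{lip}, $(P_\rho)$ holds when $\rho\leq\delta\e/\Lambda$. It remains to show that $(P_{\rho/2})$ implies $(P_\rho)$ when
\begin{equation}\label{range}
\delta\e/\Lambda<\rho\leq r.
\end{equation}
Fix such a $\rho$, assume $(P_{\rho/2})$, and let $x$ be as in $(P_\rho)$.

\medskip
\textbf{Step 2.} \textit{There is $p\in\N$ with $D_p(x,2\rho)\leq C\eta/\delta^2=CA^{-4}\delta^2$.}

Suppose first that $B_{2\rho}(x)\subset\Omega$. Let $\bar u$ be the mean of $u$ on this ball, and $p$ a point of $\N$ nearest to $\bar u$. Then $\abs{u-p}\leq2\abs{u-\bar u}+\dist(u,\N)$. Poincar\'e's inequality, \eqref{coercive}, \eqref{allscales} and \eqref{range} give
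\begin{equation*}
D_p(x,2\rho)\leq C\Big(1+\frac{\e^2}{\rho^2}\Big)\Theta(x,2\rho)\leq\frac{C\eta}{\delta^2}.
\end{equation*}

Otherwise there is a point $b\in\partial\Omega\cap B_{2\rho}(x)$, and we take $p=u_b(b)$. Then $\abs{g-p}\leq C\rho$ in $B_{3\rho}(x)$. Extended by zero outside $\Omega$, the map $u-g$ lies in $H^1(\R^n)$. By \eqref{extball} it vanishes on the ball $B_{\rho/2}(b+\frac\rho2\nu(b))\subset B_{3\rho}(x)$, so it satisfies Poincar\'e's inequality in $B_{3\rho}(x)$. Using \eqref{allscales} and $\rho^2\leq r\leq\eta$, we get
\begin{equation*}
D_p(x,2\rho)\leq C\rho^{2-n}\int_{\Omega\cap B_{3\rho}(x)}\abs{\nabla(u-g)}^2+C\rho^2\leq C\eta,
\end{equation*}
which is enough since $\delta<1$.

\medskip
\textbf{Step 3.} \textit{From $\rho/2$ to $\rho$.}

Let $y\in\overline\Omega\cap B_\rho(x)$. Since $B_{\rho/2}(y)\subset B_{2\rho}(x)$, Step~2 gives
\begin{equation}\label{Dsmall}
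D_p(y,\rho/2)\leq CA^{-4}\delta^2.
\end{equation}
By \eqref{measures}, at some point of $\Omega\cap B_{\rho/2}(y)$ we thus have $\abs{u-p}\leq CA^{-2}\delta$, which is at most $\delta$ if $A$ is large. As $\abs{y-x_0}\leq2r-\rho$, the statement $(P_{\rho/2})$ applies with center $y$, and shows that
\begin{equation*}
\abs{u-p}\leq3\delta<\delta_0\quad\text{in all of }\overline\Omega\cap B_{\rho/2}(y).
\end{equation*}
Now Lemma~\ref{lem:mean} and \eqref{Dsmall} give
\begin{equation*}
\abs{u(y)-p}\leq CA^{-2}\delta\leq\delta/2,
\end{equation*}
again if $A$ is large. Both conditions on $A$ involve only $\Omega$, $f$ and $u_b$, and we fix $A$ to satisfy them. The last bound holds for every $y\in\overline\Omega\cap B_\rho(x)$, including $y=x$, with the same $p$. Hence $\abs{u(y)-u(x)}\leq\delta$, which is $(P_\rho)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proofmain}

Minimality gives $E_\e(u_\e)\leq E_\e(u_\star)=\frac12\int_\Omega\abs{\nabla u_\star}^2$. Together with the strong convergence, this forces $\e^{-2}\int_\Omega f(u_\e)\to0$. Therefore
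\begin{equation}\label{L1}
e_\e(u_\e)\longrightarrow\tfrac12\abs{\nabla u_\star}^2\quad\text{in }L^1(\Omega).
\end{equation}
Let $x_0\in\overline\Omega\setminus\sing(u_\star)$ and $\sigma>0$. By \eqref{regular}, \eqref{L1}, Proposition~\ref{prop:osc} and the continuity of $u_\star$ at $x_0$, we can choose $r>0$ such that, for all small $\e$, both $u_\e$ and $u_\star$ have oscillation at most $\sigma$ on $U=\overline\Omega\cap B_r(x_0)$. Then
\begin{equation*}
\sup_U\abs{u_\e-u_\star}\leq2\sigma+\frac1{\abs U}\int_U\abs{u_\e-u_\star},
\end{equation*}
and the last term tends to zero. A compact set $S\subset\overline\Omega\setminus\sing(u_\star)$ is covered by finitely many such sets $U$, so $\limsup_{\e\to0}\sup_S\abs{u_\e-u_\star}\leq2\sigma$. As $\sigma$ is arbitrary, the theorem follows.\qed

\begin{rem}\label{rem:sing}
Property \eqref{regular} already follows from the continuity of $u_\star$ at $x_0$, so no regularity theory for harmonic maps enters the proof. Indeed, let $v=u_\star-u_\star(x_0)$ if $x_0\in\Omega$, and $v=u_\star-g$ if $x_0\in\partial\Omega$. Let $\chi$ be a cutoff function between $B_r(x_0)$ and $B_{2r}(x_0)$. Testing the harmonic map equation, whose right-hand side is bounded by $C\abs{\nabla u_\star}^2$, against $\chi^2v$ gives, for small $r$,
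\begin{equation*}
r^{2-n}\int_{\Omega\cap B_r(x_0)}\abs{\nabla u_\star}^2\leq C\sup_{\Omega\cap B_{2r}(x_0)}\abs v^2+Cr^2,
\end{equation*}
and the right-hand side tends to zero with $r$.
\end{rem}

\end{document}
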